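\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=(\alph*)}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\ulambda}{\underline{\smash{\lambda}}}
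\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Generalized stabilizers of tensors over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Snowden attached a group-like object $\Gamma_x$ to a tensor $x$ in infinitely many variables, and defined a functor from semi-linear representations over the function field of its orbit closure to representations of $\Gamma_x$. He proved that this functor is an equivalence when the ground field is algebraically closed and the orbit closure is an affine space, and expected the same in general. We drop both hypotheses and give a necessary and sufficient condition over every field of characteristic zero. Over $p$-adic fields and other Brauer fields, the only obstruction comes from the rational points of a finite dimensional algebraic group. Over number fields, the only further obstructions are at the real places. Over $\bQ$, the theorem holds for all generic tensors of symmetry type $\lambda$ exactly when $\lambda$ has an odd part.
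\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The representations of an algebraic group can be studied through its rational points when those points are Zariski dense. For the orthogonal group of a quadratic form in characteristic zero they always are, and so the ground field plays a small role in the theory.

In \cite{Sn}, Snowden constructed an analog of the infinite orthogonal group for tensors of arbitrary degree, and determined its representation theory for generic tensors over an algebraically closed field. His object is assembled from solutions of equations of higher degree, so over other fields one should expect Diophantine questions to intervene. The purpose of this paper is to determine how they do.

\subsection{Generalized stabilizers}

Let $k$ be a field of characteristic~0, let $\bV=\bigcup_n k^n$, and let $\GL=\bigcup_n \GL_n(k)$. For a tuple $\ulambda=[\lambda_1,\ldots,\lambda_r]$ of non-empty partitions, $\bA^{\ulambda}$ is the space of linear functionals on $\bigoplus_i \bS_{\lambda_i}(\bV)$. For instance, $\bA^{(3)}$ is the space of cubic forms in variables $t_1,t_2,\ldots$.

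Let $X=\Spec(R)$ be an irreducible affine $\GL$-variety with function field $K$, and let $x$ be a $k$-point of $X$ that is \emph{$\GL$-generic}, i.e., has dense orbit. Every $k$-point of $\bA^{\ulambda}$ is of this kind, with $X$ its orbit closure. Let $\Gamma_x(n)$ be the set of $g \in \GL$ such that $g^{-1}x$ and $x$ agree on $k^n$. The system $\Gamma_x=\{\Gamma_x(n)\}$ is the \emph{generalized stabilizer} of $x$. It has a category of polynomial representations, and taking the fiber at $x$ gives a tensor functor
\[
\Psi_x \colon \Mod_K \to \Rep^{\pol}(\Gamma_x).
\]
Here $\Mod_K$ consists of the semi-linear representations of $\GL$ over $K$ that are spanned by a polynomial subrepresentation.

The main theorem of \cite{Sn} (Theorem~8.11 there) says that $\Psi_x$ is an equivalence if $k$ is algebraically closed and $X=\bA^{\ulambda}$. All the structural results about $\Gamma_x$ in that paper are obtained through this equivalence. Snowden asks for the case of general $K$ in his list of open questions, and states in \cite[\S 8.2]{Sn} the expectation that $\Psi_x$ is an equivalence in general.

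\subsection{Results}

Our first result applies to all $k$, $X$, and $x$. We say that $\Gamma_x$ is \emph{dense} if every polynomial function that vanishes on some $\Gamma_x(n)$ lies in the ideal generated by the equations $g^{-1}x=x$; see Definition~\ref{def:dense}.

\begin{theorem} \label{thm:criterion}
The functor $\Psi_x$ is an equivalence if and only if $\Gamma_x$ is dense.
\end{theorem}

Most of the paper is concerned with deciding this condition. We show that $x$ lifts to a $\GL$-generic $k$-point under a map $\bA^{\ulambda} \to X$ that is minimal in a suitable sense, and that this map is unique up to isomorphism. We call $\ulambda$ the \emph{type} of $x$. The automorphisms of $\bA^{\ulambda}$ over $X$ form a linear algebraic group $G_x$, which is trivial when $X=\bA^{\ulambda}$.

We say that $k$ is \emph{weakly Brauer} if, for all $d \ge 1$ and all $a_1,a_2,\ldots \in k$, the form $\sum_i a_it_i^d$ vanishes at a non-zero vector of $\bV$. This holds for the Brauer fields of \cite{BDS}, which include algebraically closed fields, finite extensions of $\bQ_p$, totally imaginary number fields, and function fields over $\bC$. We say that a tuple is \emph{odd} if each of its partitions has at least one odd part. Thus $[(3)]$, $[(1,1)]$, and $[(3,1)]$ are odd, while $[(4)]$ and $[(2,2)]$ are not. The following is our main theorem.

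\begin{theorem} \label{thm:main}
If $\Psi_x$ is an equivalence then $G_x(k)$ is Zariski dense in $G_x$. Conversely, suppose that $G_x(k)$ is Zariski dense in $G_x$.
\begin{enumerate}
\item If $k$ is weakly Brauer then $\Psi_x$ is an equivalence.
\item If $k$ is a number field then $\Psi_x$ is an equivalence if and only if the corresponding functor over each real completion of $k$ is an equivalence.
\item If $k$ is $\bR$ or a number field, and the type of $x$ is odd, then $\Psi_x$ is an equivalence.
\end{enumerate}
\end{theorem}

For real points of arbitrary type, Theorem~\ref{thm:real} gives a criterion in terms of smooth solutions. The hypotheses above are the best possible, in the following sense.

\begin{theorem} \label{thm:sharp}
We have the following:
\begin{enumerate}
\item $\Psi_x$ is an equivalence for all $X$ and $x$ if and only if $k$ is algebraically closed.
\item $\Psi_x$ is an equivalence for all $\GL$-generic $k$-points of all the spaces $\bA^{\ulambda}$ if and only if $k$ is weakly Brauer.
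\item Let $k$ be a number field or a local field, and fix $\ulambda$. Then $\Psi_x$ is an equivalence for all $\GL$-generic $k$-points of $\bA^{\ulambda}$ if and only if $\ulambda$ is odd or $k$ has no real embedding.
\end{enumerate}
\end{theorem}

When the obstruction coming from $G_x$ is present, we can still identify the category.

\begin{theorem} \label{thm:extension}
Suppose that $k$ is weakly Brauer, or that $k$ is $\bR$ or a number field and $x$ has odd type. Then $\Rep^{\pol}(\Gamma_x)$ is tensor equivalent to $\Mod_{K'}$ for a finite extension of $\GL$-fields $K'/K$. Its degree is the index in $G_x$ of the Zariski closure of $G_x(k)$.
\end{theorem}

\begin{example}
For $x=\sum_i t_i^3$, the functor $\Psi_x$ is an equivalence over every number field and local field. So the description of simple and injective representations in \cite[\S 1.2]{Sn} is valid for this form over $\bQ$. For $x=\sum_i t_i^4$, it is an equivalence over $\bQ(\sqrt{-1})$ and $\bQ_p$, but not over $\bQ$ or $\bR$ (Example~\ref{ex:quartic}). For $x=t_1^3$, the minimal map is $\ell \mapsto \ell^3$ and $G_x=\mu_3$. Over a number field or local field, $\Psi_x$ is then an equivalence exactly when $k$ contains the cube roots of unity.
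\end{example}

\subsection{Relation to previous work}

Besides \cite{Sn}, we draw on the following work.
\begin{itemize}
\item Our minimal maps are a version, over a non-closed field, of the typical morphisms of Bik, Draisma, Eggermont, and Snowden \cite{BDES}. Lemma~\ref{lem:free} is a form of their theory of systems of variables, which we derive from \cite{ESS}. The passage from a tensor to a system of symmetric forms also appears in \cite{DS}.
\item Snowden's proof rests on the universality of generic tensors over algebraically closed fields \cite{KZ,BDDE}. Density of rational solutions for forms of high strength is proved over Brauer fields in \cite{BDS}, and for forms of odd degree over $\bR$ and number fields in \cite{LS}. Theorem~\ref{thm:forms}(a) is a variant of the first of these results under our weaker hypothesis. Its proof follows the diagonalization strategy of \cite{Br,BDS}.
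\item Tensors of odd type can have even degree, and then \cite{LS} does not apply. We treat them by adapting to non-symmetric tensors the proof of the Gromov--Milman conjecture by Dol'nikov and Karasev \cite{DK}. We pass to number fields using a theorem of Frei and Madritsch \cite{FM}.
\item Harman and Snowden \cite{HS1,HS2} study special tensors whose ordinary automorphism group is large, and relate that group to $\Mod_K$. Here the point $x$ is arbitrary, and its ordinary stabilizer plays no role.
\end{itemize}

\subsection{Open questions}

\begin{enumerate}
\item For fields not covered by Theorem~\ref{thm:main}, such as $\bQ(t)$, we have only the criteria of Theorem~\ref{thm:criterion} and Proposition~\ref{prop:test}. For which tuples does the equivalence always hold over such a field?
\item What is $\Rep^{\pol}(\Gamma_x)$ when the obstruction is at a real place?
\end{enumerate}

\subsection{Outline}

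We collect background in \S\ref{s:bg} and prove Theorem~\ref{thm:criterion} in \S\ref{s:dense}. The arithmetic input is in \S\ref{s:forms} and the topological input in \S\ref{s:odd}. In \S\ref{s:cover} we construct $G_x$. The remaining theorems are proved in \S\ref{s:main}.

\section{$\GL$-algebras and forms} \label{s:bg}

In this section, we recall what we need from \cite{Sn} and introduce the ring of polynomial functions on $\GL$.

\subsection{Conventions}

We use the language of \cite[\S 2]{Sn}. For a polynomial representation $Q$, we write $Q\{n\} \subset Q$ for the value on $k^n$ of the associated polynomial functor. We call $Q$ \emph{pure} if its degree~0 piece vanishes. A $\GL$-algebra $A$ is \emph{free} if $A=\Sym(E)$ with $E$ pure and of finite length. We write $A_+$ for the ideal of positive degree elements.

Maps between polynomial representations, including algebra homomorphisms and derivations, are equivariant unless we say otherwise. Points and linear functionals need not be. We regard a $k'$-point of $\Spec(A)$ as a homomorphism $A \to k'$. For $A$ reduced, a $k$-point is $\GL$-generic if and only if its kernel contains no non-zero $\GL$-stable ideal.

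\subsection{The fiber functor} \label{ss:fiber}

Let $X=\Spec(R)$, $K$, and $x$ be as in the introduction, and let $\fm=\ker(x)$. For an $R$-module $M$, put $M_x=M/\fm M$. We use the following facts \cite[Propositions~2.6, 3.6, 6.2, 8.3, Theorem~4.12]{Sn}.
\begin{itemize}
\item $\Mod_K$ is the quotient of $\Mod_R$ by the torsion modules, and $\Psi_x(K \otimes_R M)=M_x$. For $m \in M$ with image $\bar m \in M_x$, we have $g\bar m=\overline{gm}$ for $g \in \Gamma_x(n)$ and $n \gg 0$.
\item $\Psi_x$ is exact, faithful, and cocontinuous, and it preserves dimension.
\item Finitely generated $K$-modules have finite length.
\end{itemize}
It follows that $\Psi_x$ takes an arbitrary intersection of submodules to the intersection of the corresponding subspaces. Indeed, this can be checked inside each finite length submodule, where the intersection is a finite one. Recall also that a subspace $W$ of a representation of $\Gamma_x$ is a subrepresentation if each $w \in W$ satisfies $\Gamma_x(n)w \subset W$ for some $n$.

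\subsection{Independent forms}

Let $V$ be a vector space of countably infinite dimension. The ring of \emph{polynomials} on $V$ is $\cP(V)=\bigoplus_d \Sym^d(V)^*$, and its homogeneous elements are called \emph{forms}. Forms of positive degree are \emph{independent} if they are linearly independent modulo $\cP(V)_+^2$; this is also called having infinite collective strength. By \cite[Theorem~1.1]{ESS}, $\cP(V)$ is the polynomial ring on any maximal independent set of forms.

\subsection{Polynomial functions on $\GL$}

Let $\cT$ be the $\GL$-algebra given by the polynomial functor $U \mapsto \cP(\Hom(U,\bV))$. Thus $\cT\{n\}=\cP(\bV^n)$. For $h \in \cT\{n\}$ and $g \in \GL$, put $h(g)=h(ge_1,\ldots,ge_n)$. This identifies $\cT$ with a ring of functions on $\GL$, on which $\GL$ acts by right translation. Let $\epsilon(h)=h(1)$.

A functional $\xi$ on a polynomial representation $Q$ gives a map $\hat\xi \colon Q \to \cT$, defined by $\hat\xi(q)(g)=\xi(gq)$. We have $\epsilon\hat\xi=\xi$, and $\ker\hat\xi$ is the largest subrepresentation of $\ker\xi$. If $\xi$ is an algebra homomorphism then so is $\hat\xi$. In particular, $\hat x$ embeds $R$ in $\cT$, and we regard $R$ as a subalgebra of $\cT$.

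\begin{lemma} \label{lem:free}
Let $A=\Sym(E)$ be free, let $k'/k$ be a field extension, and let $y \colon A \to k'$ be a point whose kernel contains no non-zero $\GL$-stable ideal. Let $\cT'$ be the algebra $\cT$ formed over $k'$. Then $\hat y$ maps $E_{k'}$ injectively to $\cT'_+/(\cT'_+)^2$, and identifies $\cT'$ with $A_{k'} \otimes \Sym(F)$ for a pure representation $F$.
\end{lemma}

\begin{proof}
By \cite{ESS}, applied to each $\cT'\{n\}$, the ring $\cT'$ is the symmetric algebra on any subrepresentation of $\cT'_+$ complementary to $(\cT'_+)^2$. So the second claim follows from the first.

Suppose that an irreducible summand of $E_{k'}$ of degree $d$ maps into $(\cT'_+)^2$. Then $\hat y$ factors through a map $\psi \colon A_{k'} \to \Sym(E')_{k'}$, where $E'$ is obtained from $E$ by replacing this summand with finitely many of degree $<d$. We have $\dim E\{n\}-\dim E'\{n\} \to \infty$, and $\psi$ is defined over a finitely generated extension of $k$. Comparing transcendence degrees over $k$, we find that $\psi$ is not injective on $A\{n\}$ for large $n$. Its kernel on $A$ is then a non-zero $\GL$-stable ideal contained in $\ker y$, a contradiction.
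\end{proof}

Let $y$ be a $\GL$-generic $k$-point of $\Spec(A)$. Pulling $y$ back along linear maps $v \colon k^n \to \bV$ defines
\[
\rho_n \colon \bV^n \to E\{n\}^*=\Spec(A\{n\}), \qquad v \mapsto v^*y.
\]
The lemma shows that the components of $\rho_n$ are independent forms.

\begin{corollary} \label{cor:indep}
Independent forms $f_1,\ldots,f_s$ on $V$ remain independent over any extension of $k$. The coefficients of the polynomials $f_i(t_1v_1+\cdots+t_nv_n)$ in $t_1,\ldots,t_n$ are independent forms on $V^n$.
\end{corollary}

\begin{proof}
Take $V=\bV$. The forms define a point $y$ for $E=\bigoplus_i \Sym^{\deg f_i}(\bV)$. The map $E \to \cT_+/\cT_+^2$ is injective on $E\{1\}$, and therefore injective. So $\hat y$ is injective, $y$ is $\GL$-generic, and the lemma applies.
\end{proof}

\section{The density criterion} \label{s:dense}

In this section, we prove Theorem~\ref{thm:criterion}. The set $\Gamma_x(n)$ is the zero locus in $\GL$ of $\fm \cap R\{n\} \subset \cT$. Thus each element of $\fm\cT$ vanishes on some $\Gamma_x(n)$.

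\begin{definition} \label{def:dense}
We say that $\Gamma_x$ is \emph{dense} if each element of $\cT$ that vanishes on some $\Gamma_x(n)$ belongs to $\fm\cT$.
\end{definition}

\begin{lemma} \label{lem:sub}
Suppose $\Gamma_x$ is dense, and let $M$ be a $K$-module. Then every subrepresentation $W$ of $\Psi_x(M)$ has the form $\Psi_x(N)$ for a submodule $N$ of $M$.
\end{lemma}

\begin{proof}
Write $M=K \otimes_R M'$. Let $\xi$ be a functional on $M'_x$ that kills $W$, and regard it as a functional on $M'$. Since $\xi$ kills $\fm M'$, the map $\hat\xi \colon M' \to \cT$ is $R$-linear. Put $N_\xi=K \otimes_R \ker\hat\xi$. By exactness, $\Psi_x(N_\xi)$ is the kernel of $M'_x \to \cT/\fm\cT$. It is contained in $\ker\xi$, as $\xi=\epsilon\hat\xi$.

Suppose that $m \in M'$ has image $\bar m \in W$. Then $\hat\xi(m)(g)=\xi(g\bar m)=0$ for $g \in \Gamma_x(n)$ and $n \gg 0$, and so $\hat\xi(m) \in \fm\cT$ by density. Thus $W \subset \Psi_x(N_\xi) \subset \ker\xi$. We can therefore take $N=\bigcap_\xi N_\xi$.
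\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose $\Gamma_x$ is dense. We conclude from the lemma as in \cite[\S 8.4]{Sn}. A polynomial representation of $\Gamma_x$ is a subquotient of some $\Psi_x(K \otimes Q)$, and so comes from a subquotient of $K \otimes Q$. The graph of a map $\Psi_x(M_1) \to \Psi_x(M_2)$ comes from a submodule of $M_1 \oplus M_2$. This submodule projects isomorphically to $M_1$, since $\Psi_x$ is exact and faithful. Thus $\Psi_x$ is essentially surjective and full, and so an equivalence.

Conversely, suppose $\Psi_x$ is an equivalence. Let $J$ be the set of $h \in \cT$ that vanish on some $\Gamma_x(n)$. If $h$ vanishes on $\Gamma_x(n)$ and $g \in \Gamma_x(n)$, then $gh \in J$, because $\Gamma_x(n')g \subset \Gamma_x(n)$ whenever $g(k^n) \subset k^{n'}$. Hence $J/\fm\cT$ is a subrepresentation of $\cT_x$. It is therefore the image of an $R$-submodule $N$ of $\cT$. Now $N$ is $\GL$-stable and $N \subset J \subset \ker\epsilon$, so $N=0$. Thus $J=\fm\cT$.
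\end{proof}

\section{Rational solutions of independent forms} \label{s:forms}

In this section, we study equations $f(v)=c$, where $f=(f_1,\ldots,f_s)$ is a tuple of independent forms on $V$ and $c \in k^s$.

\begin{definition}
We say that $c$ is \emph{smoothly represented} by $f$ if there is a solution $v \in V$ at which the differential of $f$ is surjective. We say that $c$ is \emph{densely represented} if every polynomial that vanishes at all solutions $v \in V$ lies in the ideal $(f_1-c_1,\ldots,f_s-c_s)$.
\end{definition}

\begin{theorem} \label{thm:forms}
The vector $c$ is densely represented in each of the following cases:
\begin{enumerate}
\item $k$ is weakly Brauer.
\item $k=\bR$ and $c$ is smoothly represented.
\item $k$ is a number field and $c$ is smoothly represented over each real completion.
\end{enumerate}
\end{theorem}

\subsection{Weakly Brauer fields}

We assume in this subsection that $k$ is weakly Brauer, and begin with diagonal forms.

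\begin{lemma} \label{lem:diag}
Let $d \ge 1$, and let $a_1,a_2,\ldots$ be a sequence in $k^s$, every tail of which spans $k^s$. Then each vector of $k^s$ is a finite sum $\sum_i t_i^da_i$ with $t_i \in k$.
\end{lemma}

\begin{proof}
First let $s=1$. We claim that, for $m=d,d-1,\ldots,1$, every tail represents a polynomial $\sum_i t_i(T)^da_i \in k[T]$ of degree exactly $m$. This is clear for $m=d$. Suppose it holds for some $m \ge 2$. Choose polynomials $q_1,q_2,\ldots$ of degree $m$ represented by disjoint finite parts of a given tail, with leading coefficients $b_1,b_2,\ldots$. There is a relation $\sum_j u_j^db_j=0$, in which we may assume $u_1 \ne 0$. The polynomial $u_1^dq_1(T+\alpha)+\sum_{j>1}u_j^dq_j(T)$ then has degree exactly $m-1$ for suitable $\alpha \in k$. This proves the claim, and the case $m=1$ gives the result.

Now let $s>1$. Let $\Sigma_n$ be the set of sums supported on $i \ge n$, and let $\pi \colon k^s \to k^{s-1}$ be a projection. By induction, $\pi(\Sigma_n)=k^{s-1}$ for all $n$.

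Suppose that $\Sigma_n \cap \ker\pi=0$ for some $n$. Given $a,a' \in \Sigma_n$ with $\pi a=\pi a'$, choose a sum $b$, supported beyond both, with $\pi b=-\pi a$. Then $a+b=0=a'+b$. So $\pi$ is injective on $\Sigma_n$, and it follows that $\Sigma_m=\Sigma_n$ for all $m \ge n$. Hence $\Sigma_n$ is closed under addition. It is also closed under multiplication by $d$th powers, and every scalar is a sum of $d$th powers by the case $s=1$. So $\Sigma_n$ is a subspace, and thus equal to $k^s$. This is a contradiction.

We can therefore find infinitely many non-zero sums in $\ker\pi$ with disjoint supports. The case $s=1$ now gives $\ker\pi \subset \Sigma_n$ for all $n$. Together with $\pi(\Sigma_1)=k^{s-1}$, this shows that $\Sigma_1=k^s$.
\end{proof}

Consider the following two statements, for all $V$.
\begin{itemize}[leftmargin=4em]
\item[$U(d)$] Every tuple $f$ of independent forms of degree $\le d$ maps $V$ onto $k^s$.
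\item[$U'(d)$] If $f$ is a tuple of independent forms of degree $d$, and $p$ is any tuple of forms of positive degree $<d$, then $f$ maps the zero set of $p$ onto $k^s$.
\end{itemize}
The entries of such a tuple $p$ are polynomials without constant term in finitely many independent forms of degree $<d$. Thus $U(d)$ implies $U'(d)$.

\begin{lemma} \label{lem:null}
Assume $U(d-1)$. Let $p_1,\ldots,p_m$ be forms of positive degree $<d$, and let $h$ be a form of degree $d$ that vanishes at their common zeros in $V$. Then $h \in \cP(V)_+^2$.
\end{lemma}

\begin{proof}
We may assume that the $p_j$ are independent, of degrees $d_1 \le \cdots \le d_m$. Fix a finite dimensional subspace $W_0$ of $V$. We successively choose $u_i,w_i \in V$, and put $W_i=W_{i-1}+ku_i+kw_i$, so that
\[
p_j(v+\alpha u_i+\beta w_i)=p_j(v)+\delta_{ij}\,\alpha^{d_i-1}\beta \qquad (j \le i,\ v \in W_{i-1},\ \alpha,\beta \in k).
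\]
This condition prescribes the values of finitely many forms at $(u_i,w_i) \in V^2$. Those of degree $d_i$ are independent by Corollary~\ref{cor:indep}. The others have smaller positive degree and are required to vanish. So $U'(d_i)$ provides $u_i$ and $w_i$.

For $\alpha_i \in k^\times$, put $\Phi_i(v)=v+\alpha_iu_i-\alpha_i^{1-d_i}p_i(v)w_i$. If $v \in W_0$ then $p_1,\ldots,p_i$ vanish at $\Phi_i\cdots\Phi_1(v)$. As $k$ is infinite, we obtain the identity
\[
h(\Phi_m\cdots\Phi_1(v))=0 \quad \text{in } k[W_0][\alpha_1^{\pm1},\ldots,\alpha_m^{\pm1}].
\]
Reduce it modulo the ideal $(p_1,\ldots,p_m)$ of $k[W_0]$. Then $\Phi_1(v)=v+\alpha_1u_1$, so the left side is a polynomial in $\alpha_1$. Setting $\alpha_1=0$ removes $\Phi_1$ from the identity. We remove $\Phi_2,\ldots,\Phi_m$ in the same way, and conclude that $h=\sum_j b_jp_j$ on $W_0$ for forms $b_j$ of degree $d-d_j$.

As $W_0$ grows, the possible tuples $(b_j)$ form an inverse system of non-empty finite dimensional affine spaces. Such a system is Mittag-Leffler, so its limit is non-empty. Thus $h=\sum_j b_jp_j$ on $V$.
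\end{proof}

\begin{lemma} \label{lem:surj}
The statement $U(d)$ holds for all $d$.
\end{lemma}

\begin{proof}
The statement $U(0)$ is vacuous. Assume $U(d-1)$, and let $f$ and $p$ be as in $U'(d)$. We construct vectors $v_1,v_2,\ldots$ satisfying
\[
p\Big(\sum_i t_iv_i\Big)=0, \qquad f\Big(\sum_i t_iv_i\Big)=\sum_i t_i^df(v_i).
\]
Given the earlier vectors, this requires finitely many forms of positive degree $<d$ to vanish at $v_i$. By Lemma~\ref{lem:null}, no non-trivial linear combination of $f_1,\ldots,f_s$ vanishes at all such $v_i$. We can thus arrange that every tail of the sequence $f(v_i)$ spans $k^s$. Lemma~\ref{lem:diag} now gives $U'(d)$.

Next, let $(p,f)$ be independent, with $p$ of degree $<d$ and $f$ of degree $d$, and let $(c',c)$ be given. By $U(d-1)$, there is $u$ with $p(u)=c'$. The equations $p(u+v)=p(u)$ and $f(u+v)=f(u)+f(v)$ follow from the vanishing at $v$ of finitely many forms of positive degree $<d$. By $U'(d)$, they have a solution with $f(v)=c-f(u)$. Then $u+v$ maps to $(c',c)$.
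\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}(a)]
Any polynomial on $V$ can be written as $\phi(f,f')$, where $(f,f')$ is a tuple of independent forms and $\phi$ is an ordinary polynomial. Suppose it vanishes on $f^{-1}(c)$. Since $(f,f')$ is surjective, $\phi(c,-)$ is the zero polynomial.
\end{proof}

\subsection{Finite dimensional approximations}

Let $k$ be arbitrary again. Write $V$ as an increasing union of finite dimensional spaces $V_N$, and put $d_i=\deg f_i$. Let $S_N \subset V_N$ be the closed subvariety on which the differential of $f|_{V_N}$ is not surjective. Let $Z_N \subset \bP(V_N \oplus k)$ be the scheme defined by the equations $f_i(v)=c_it^{d_i}$.

\begin{lemma} \label{lem:geom}
We have the following:
\begin{enumerate}
\item The codimension of $S_N$ tends to infinity.
\item For $N \gg 0$, the scheme $Z_N$ is a geometrically integral complete intersection of codimension $s$. It is smooth at the points with $v \notin S_N$.
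\item If $h \notin (f_1-c_1,\ldots,f_s-c_s)$ and $N \gg 0$, then there is a $\bar k$-point $v$ of $V_N \setminus S_N$ with $f(v)=c$ and $h(v) \ne 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $m$. By Corollary~\ref{cor:indep} and Lemma~\ref{lem:surj} over $\bar k$, for large $N$ there is a linear map $\iota \colon \bar k^{sm} \to \bar k \otimes V_N$ with $\iota^*f_i=\sum_{j=1}^m t_{ij}^{d_i}$ for all $i$. The critical locus of this diagonal system has codimension $\ge m$ and contains $\iota^{-1}(S_N)$. Every geometric component of $S_N$ is a cone, and so meets the image of $\iota$. It therefore has codimension $\ge m$.

(b) The Jacobian criterion shows that $Z_N$ is smooth of codimension $s$ where $v \notin S_N$. By (a), it is therefore a complete intersection that is regular in codimension one, and so normal. A complete intersection of positive dimension is geometrically connected.

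(c) Write $h=\phi(f,f')$ as above, and choose $c'$ with $\phi(c,c') \ne 0$. Solving $(f,f')=(c,c')$ over $\bar k$, we see that $h$ is not identically zero on the affine part of $Z_N$ for large $N$. Now apply (a) and (b).
\end{proof}

\subsection{The real numbers and number fields}

We use two results about a number field $k$.
\begin{itemize}
\item A smooth, geometrically integral, projective variety over $k$ satisfies the Hasse principle and weak approximation if its dimension is large enough in terms of its degree \cite{FM}.
\item Given $d_1,\ldots,d_s$, forms of these degrees in sufficiently many variables have a non-trivial common zero over any non-archimedean completion of $k$, with a bound independent of the completion. This is Brauer's theorem \cite{Br}, combined with Birch's uniform bound for diagonal forms \cite{Bi}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:forms}(b,c)]
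Let $h$ be a polynomial outside the ideal. For large $N$, the open set $\Omega \subset Z_N$ where $t \ne 0$ and $h(v/t) \ne 0$ is dense, by Lemma~\ref{lem:geom}. We must find a $k$-point of $\Omega$. In case (b), $Z_N$ has a smooth real point for large $N$, and so its real points are Zariski dense.

In case (c), choose $M>s$ so large that the first result above applies in dimension $M-s$ and degree $d_1\cdots d_s$, and the second applies in $M+1$ variables. Choose $N$ so that $\dim V_N>M$, the codimension of $S_N$ exceeds $M$, and $Z_N$ has a smooth point over each real completion.

A general $M$-plane $\Lambda$ in $\bP(V_N \oplus k)$ misses the singular locus of $Z_N$. By Bertini's theorem, $Z_N \cap \Lambda$ is then a smooth complete intersection of dimension $M-s$ that meets $\Omega$. At each real place, the planes that meet $Z_N$ transversally at some smooth real point form a non-empty open set in the real topology. By weak approximation on the Grassmannian, some $k$-rational plane $\Lambda$ has all of these properties. Then $Z_N \cap \Lambda$ has points over every completion of $k$. By \cite{FM}, its $k$-points are Zariski dense, and so one of them lies in $\Omega$.
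\end{proof}

\section{Real tensors of odd type} \label{s:odd}

In this section $k=\bR$. We show that the real condition in Theorem~\ref{thm:forms} is automatic for the maps $\rho_n$ attached to a tensor of odd type.

\begin{theorem} \label{thm:odd}
Let $\ulambda$ be odd, write $\bA^{\ulambda}=\Spec(\Sym(E))$, and let $y$ be a $\GL$-generic real point. Then every element of $E\{n\}^*$ is smoothly represented by $\rho_n$.
\end{theorem}

\subsection{Orthogonally invariant restrictions}

The following proposition is due to Dol'nikov and Karasev \cite{DK} for symmetric tensors. As they do, we first obtain invariance under a 2-group, and then improve this to invariance under the orthogonal group.

\begin{proposition} \label{prop:GM}
Let $E$ be a pure representation of finite length, and let $n \ge 1$. There is an integer $M$ such that, for every $\omega \in E\{M\}^*$, some linear injection $\bR^n \to \bR^M$ pulls $\omega$ back to an $\bO(n)$-invariant element of $E\{n\}^*$.
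\end{proposition}

We need two lemmas. The first uses zeros of zonal functions, an idea taken from the construction of exact designs in \cite{BNOZ}.

\begin{lemma} \label{lem:design}
Let $W$ be a finite dimensional real representation of $\bO(n)$. The projection of $W$ onto its invariants is a finite product of operators $(1+s)/2$ with $s \in \bO(n)$.
\end{lemma}

\begin{proof}
For $n=1$, take $s=-1$. Let $n \ge 2$. By induction, the projection $p$ onto the $\bO(n-1)$-invariants is such a product, and hence so is $sps^{-1}$ for every $s \in \bO(n)$. All such products fix the invariants and preserve subrepresentations. So it suffices to find, for each non-trivial irreducible summand $W'$, one that kills $W'$.

By the theory of spherical harmonics, $pW'$ is zero or a line. In the first case we use $p$. In the second, let $w$ span $pW'$ and fix an invariant inner product. The function $s \mapsto \langle sw,w \rangle$ descends to the connected sphere $\bO(n)/\bO(n-1)$ and has mean zero. It therefore vanishes at some $s$, and then $(sps^{-1})p$ kills $W'$.
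\end{proof}

Define 2-groups $H_l$, acting on $\bR^{2^l}$ by permuting coordinates, by $H_0=1$ and $H_l=(H_{l-1} \times H_{l-1}) \rtimes \bZ/2$.

\begin{lemma} \label{lem:tree}
Given $n$ and $d \ge 2$, there is an integer $l$ and a linear injection $\bR^n \to \bR^{2^l}$ that pulls back every $H_l$-invariant multilinear form of order $\le d$ to an $\bO(n)$-invariant one.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:design}, there are $s_1,\ldots,s_m \in \bO(n)$ such that $(1+s_m^*)\cdots(1+s_1^*)$ takes each multilinear form of order $\le d$ on $\bR^n$ to an invariant one. Extend the sequence $(s_l)$ periodically. Let $j_0 \colon \bR^n \to \bR$ be a non-zero functional, and define $j_l=(j_{l-1},\,j_{l-1}s_l) \colon \bR^n \to \bR^{2^l}$.

We claim that $j_l^*T$ is $\bO(n)$-invariant if $T$ is $H_l$-invariant of order $e$, where $1 \le e \le d$ and $l \ge me$. We use induction on $e$. Let $l>m(e-1)$, and decompose $T$ with respect to $\bR^{2^l}=\bR^{2^{l-1}} \oplus \bR^{2^{l-1}}$. Its restrictions to the two summands are the same $H_{l-1}$-invariant form $T'$. Each mixed component is a sum of products of two $H_{l-1}$-invariant forms of order $<e$, one on each summand. By induction, the mixed components pull back to invariant forms. Thus
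\[
j_l^*T \equiv (1+s_l^*)\,j_{l-1}^*T' \pmod{\text{$\bO(n)$-invariant forms}}.
\]
Iterate this down to the index $m(e-1)$. If $l \ge me$, the resulting operator contains a full period $(1+s_m^*)\cdots(1+s_1^*)$, and the claim follows.

Take $l=md$. The pull-back of the standard inner product is non-zero and $\bO(n)$-invariant, and so $j_l$ is injective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:GM}]
We use the Borsuk--Ulam theorem for $p$-groups, in the form employed in \cite{DK} (see also \cite{Ba,BCP}). It states that if $H$ is a finite $p$-group and $W$ is a finite dimensional real representation, then there is an integer $r$ such that every continuous equivariant map from an $r$-connected free $H$-space to $W$ takes some value in $W^H$.

The representation $E$ is a quotient of a finite sum of tensor powers $\bV^{\otimes e}$, say with $e \le d$ and $d \ge 2$. So we can regard $\omega$ as a tuple of multilinear forms. Let $l$ be as in Lemma~\ref{lem:tree}. The manifold of isometric embeddings $\iota \colon \bR^{2^l} \to \bR^M$ is a free $H_l$-space, and is $(M-2^l-1)$-connected. Apply the Borsuk--Ulam theorem to $\iota \mapsto \iota^*\omega \in E\{2^l\}^*$. If $M$ is large, independently of $\omega$, then some $\iota^*\omega$ is $H_l$-invariant. Now compose $\iota$ with the injection of Lemma~\ref{lem:tree}.
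\end{proof}

\subsection{Proof of Theorem~\ref{thm:odd}}

Let $M$ be as in Proposition~\ref{prop:GM}. By Lemma~\ref{lem:geom}(a), there is $N$ such that the critical locus $S$ of $\rho_n$ on $(\bR^N)^n$ has codimension $>Mn$. For a fixed linearly independent $n$-tuple $u$ in $\bC^M$, the linear maps $\iota \colon \bC^M \to \bC^N$ with $\iota u \in S$ form a subvariety of codimension $>Mn$. The tuples $u$ form a variety of dimension $Mn$. So a general real map $\iota$ takes no linearly independent $n$-tuple into $S$.

Apply Proposition~\ref{prop:GM} to $\iota^*y$. We obtain $v \in (\bR^N)^n \setminus S$ such that $\rho_n(v)$ is $\bO(n)$-invariant. By classical invariant theory, $\bS_\mu(\bR^n)$ has non-zero $\bO(n)$-invariants only if all parts of $\mu$ are even. Since $\ulambda$ is odd, we get $\rho_n(v)=0$.

By the implicit function theorem, all elements near $0$ are smoothly represented. The components of $\rho_n$ are homogeneous of positive degree, so rescaling the solutions gives all of $E\{n\}^*$. \qed

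\section{Minimal covers} \label{s:cover}

We return to an arbitrary field $k$ and pair $(X,x)$. In this section, we construct $G_x$ and use it to parametrize the lifts of $x$ to an affine space.

\subsection{Existence and uniqueness}

\begin{definition}
A \emph{cover} of $(X,x)$ is a free algebra $A=\Sym(E)$ containing $R$, together with a $\GL$-generic $k$-point $y$ extending $x$. It is \emph{minimal} if, for each polynomial representation $Q$, every $R$-linear derivation $A \to A \otimes Q$ takes values in $A_+ \otimes Q$.
\end{definition}

\begin{proposition}
A minimal cover exists.
\end{proposition}

\begin{proof}
The ring $\cT$ is a symmetric algebra and $R$ is finitely $\GL$-generated, so $R$ lies in a free subalgebra of $\cT$. This is a cover, with $y=\epsilon$. Choose a cover for which $E$ has the least possible length.

Suppose that $\delta \colon A \to A \otimes Q$ is an $R$-linear derivation whose constant term $\delta_0 \colon E \to Q$ is non-zero. Projecting $Q$ onto the image, we may assume that $\delta_0$ is surjective. Let $\iota \colon Q \to E$ be a section, and let $D \colon A \to A$ be $(1 \otimes \iota)\delta$ followed by multiplication. This derivation kills $R$, and acts on $A_+/A_+^2=E$ by the non-zero idempotent $\iota\delta_0$.

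It follows that the generalized eigenspaces of $D$ form an algebra grading $A=\bigoplus_{i \ge 0}A^{[i]}$, with $R \subset A^{[0]}$. Replace $E$ by a complement to $A_+^2$ in $A_+$ that is homogeneous for this grading. Then $A^{[0]}=\Sym(E^{[0]})$ is a cover, and $E^{[0]} \ne E$. This is a contradiction.
\end{proof}

We fix a minimal cover $(A,y)$ from now on. The maps $\rho_n$ are those defined by $y$, and we write $\cT=A \otimes \Sym(F)$ as in Lemma~\ref{lem:free}.

\begin{proposition} \label{prop:aut}
For any extension $k'/k$, the pair $(A_{k'},y)$ is a minimal cover of $(X_{k'},x)$, and every $R_{k'}$-algebra endomorphism of $A_{k'}$ is an automorphism. Any two minimal covers are isomorphic as $R$-algebras.
\end{proposition}

\begin{proof}
The point $y$ remains $\GL$-generic by Lemma~\ref{lem:free}. The $R$-linear derivations $A \to A \otimes \bS_\mu(\bV)$ form a finite dimensional space $D_\mu$, cut out by linear equations. Its formation commutes with field extension, and so minimality is preserved.

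For the second claim we may thus take $k'=k$. Let $\theta$ be an endomorphism. Fitting's lemma, applied in each degree, shows that $A$ is the direct sum of the subalgebra $A'=\bigcap_n \theta^n(A)$ and the ideal $J=\bigcup_n \ker\theta^n$. We can choose the generating space in the form $E' \oplus E''$, with $E' \subset A'$ and $E'' \subset J$. Then $R \subset A'=\Sym(E')$. The $A'$-linear derivation $A \to A \otimes E''$ given by $e \mapsto 1 \otimes e$ on $E''$ contradicts minimality unless $E''=0$. So $A=A'$, and $\theta$ is an automorphism.

Finally, every cover embeds in $\cT$ over $R$, and is a retract of $\cT$ by Lemma~\ref{lem:free}. There are thus $R$-algebra maps in both directions between two minimal covers. Both composites are automorphisms.
\end{proof}

We let $G=G_x$ be the algebraic group of $R$-algebra automorphisms of $A$. It is linear, since it acts faithfully on the finite length representation $A_{\le d}$ for large $d$. The \emph{type} of $x$ is the tuple $\ulambda$ with $\Spec(A) \cong \bA^{\ulambda}$.

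For $\sigma \in G$, let $\bar\sigma \in \End(E)$ be the induced map on $A_+/A_+^2$, and let $\bar G$ be the image of $G$. The kernel of $G \to \bar G$ is unipotent, hence connected, and so $G$ and $\bar G$ have the same components. Connected linear groups are unirational in characteristic~0. Thus $G(k)$ is Zariski dense if and only if every connected component of $G$ has a $k$-point, and in this case the components are geometrically connected.

\subsection{The fiber of a minimal cover}

Put $P=\bigoplus_{\mu \ne \varnothing}D_\mu^* \otimes \bS_\mu(\bV)$. This has finite length, since $D_\mu=0$ when $|\mu|$ exceeds the top degree of $E$. There is a universal $R$-linear derivation $\partial \colon A \to A \otimes P$. That is, each $R$-linear derivation $A \to A \otimes Q$ with $Q$ pure is induced by a map $P \to Q$. This remains true after field extension.

For a functional $z \colon P \to k'$, put $\partial_z=(1 \otimes z)\partial$. This is a non-equivariant derivation of $A_{k'}$ that kills $R$ and strictly lowers degrees. It preserves $A_{k'}\{n\}$, on which it depends only on $z|_{P\{n\}}$. The $\partial_z$ form a Lie algebra that is stable under conjugation by $G(k')$. To see this, apply universality to the antisymmetrization of $(\partial \otimes 1)\partial$ and to $(\sigma \otimes 1)\partial\sigma^{-1}$.

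\begin{lemma} \label{lem:trans}
Let $y_1,y_2 \colon A \to k'$ be points that agree on $R$, and suppose that $\ker y_1$ contains no non-zero $\GL$-stable ideal. Then $y_2=y_1 \circ \exp(\partial_z) \circ \sigma$ for some $z \colon P \to k'$ and $\sigma \in G(k')$.
\end{lemma}

\begin{proof}
We work over $k'$ and omit the subscript. Use $\hat y_1$ to write $\cT'=A \otimes \Sym(F')$. Then $\hat y_2 \colon A \to A \otimes \Sym(F')$ is a map of $R$-algebras. By Proposition~\ref{prop:aut}, its reduction modulo $F'$ is an element $\sigma$ of $G(k')$.

Let $u$ be the $\Sym(F')$-linear extension of $\hat y_2\sigma^{-1}$ to $\cT'$. The map $u-1$ strictly lowers the degree in the first tensor factor. So $\log u$ is defined, and is a derivation. It restricts to an $R$-linear derivation $A \to A \otimes \Sym(F')_+$, which is induced by a map $\phi \colon P \to \Sym(F')_+$. Put $z=\epsilon\phi$. The homomorphism $1 \otimes \epsilon$ intertwines $\log u$ with $\partial_z$, and so $(1 \otimes \epsilon)\hat y_2=\exp(\partial_z)\sigma$. Now apply $y_1$.
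\end{proof}

We define a finite dimensional smooth variety and a morphism by
\[
B_n=P\{n\}^* \times G, \qquad \pi_n \colon B_n \to \Spec(A\{n\}), \qquad \pi_n(z,\sigma)=y \circ \exp(\partial_z) \circ \sigma.
\]

\begin{proposition} \label{prop:fiber}
We have the following:
\begin{enumerate}
\item An element $a \in A\{n\}$ belongs to $\fm A$ if and only if $a \circ \pi_n=0$.
\item There is an integer $n_0$ and a linear map $\tau \colon E\{n_0\}^* \to \End(E)$ with $\tau(\pi_{n_0}(z,\sigma))=\bar\sigma$.
\item For each $n \ge n_0$ there is $n' \ge n$ such that $\rho_n(ge_1,\ldots,ge_n) \in \pi_n(B_n(k))$ for all $g \in \Gamma_x(n')$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $L=\Frac(A)$. The coaction of $G$, followed by $\exp(\partial)$, is an $R$-algebra map $A \to A \otimes \Sym(P) \otimes k[G]$. Extend it $L$-linearly to
\[
\beta \colon L \otimes_R A \to L \otimes \Sym(P) \otimes k[G].
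\]
The source is a subring of $L \otimes_K L$, which is reduced as the characteristic is~0. By Lemma~\ref{lem:trans}, every homomorphism from the source to a field factors through $\beta$. So $\beta$ is injective. Applying the exact functor $\Psi_y$, we obtain an injection $A/\fm A \to \Sym(P) \otimes k[G]$. It takes $a \in A\{n\}$ to $a \circ \pi_n$.

(b) Let $\gamma \colon E \to A_+ \otimes Q$ be universal among maps of this form with $Q$ pure; it is constructed in the same way as $\partial$. Let $E^\circ$ be the kernel of the linear map $(y \otimes 1)\gamma \colon E \to Q$.

The map $\sigma-\bar\sigma$ takes $E$ into $A_+^2$, and so lifts to $A_+ \otimes A_+$. By minimality, $\exp(\partial)-1$ takes $A$ into $A_+ \otimes \Sym(P)_+$. It follows that $y\exp(\partial_z)\sigma$ and $y\bar\sigma$ agree on $E^\circ$, for $z$ and $\sigma$ over any extension field.

We claim that the map $\End(E) \to (E^\circ)^*$ given by $\phi \mapsto y\phi$ is injective. If $y\phi$ kills $E^\circ$, then $y\phi=(y \otimes \xi)\gamma$ for some $\xi \in Q^*$. Then $\hat y\phi$ is $(\hat y \otimes \hat\xi)\gamma$ followed by multiplication, and so takes values in $\cT_+^2$. By Lemma~\ref{lem:free}, we get $\phi=0$. As $\End(E)$ is finite dimensional, the claim remains true with $E^\circ$ replaced by $E^\circ \cap E\{n_0\}$ for large $n_0$. We take $\tau$ to be restriction to this space, followed by a left inverse.

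(c) The automorphisms $\exp(\partial_z)$ of $A\{n\}$ form a unipotent group $N$, normalized by $G$. The image of $\pi_n$ is the orbit $O$ of $y|_{A\{n\}}$ under $N \rtimes G$. By (b), the stabilizer lies in $N \rtimes \ker(G \to \bar G)$, and so is unipotent. Torsors under unipotent groups are trivial in characteristic~0, and so $O(k)=\pi_n(B_n(k))$.

As $O$ is locally closed, we have $O=V(I) \setminus V(I')$ for ideals $I$ and $I'$ of $A\{n\}$. By (a), we have $I \subset \fm A$. By Lemma~\ref{lem:trans}, every point of $\Spec(A/\fm A)$ maps to $O$, and so $I'A+\fm A=A$. Both statements remain true with $\fm$ replaced by $\fm \cap R\{n'\}$ for large $n'$. If $g \in \Gamma_x(n')$, then evaluation at $g$ is a $k$-point of $\Spec(A)$ that kills $\fm \cap R\{n'\}$. It therefore kills $I$ and does not kill $I'$.
\end{proof}

\subsection{A test for density}

We can now connect the density of $\Gamma_x$ to the results of \S\ref{s:forms}.

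\begin{proposition} \label{prop:test}
We have the following:
\begin{enumerate}
\item Suppose that, for all large $n$, the points $b \in B_n(k)$ such that $\pi_n(b)$ is densely represented by $\rho_n$ are Zariski dense in $B_n$. Then $\Gamma_x$ is dense.
\item Suppose that $\Gamma_x$ is dense, and let $n \ge n_0$. Then every connected component of $B_n$ contains a $k$-point $b$ such that $\pi_n(b)$ is smoothly represented by $\rho_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write an element of $\cT\{n\}$ as $h=\sum_i a_i \otimes m_i$, with $a_i \in A\{n\}$ and linearly independent $m_i \in \Sym(F)\{n\}$. By Proposition~\ref{prop:fiber}(a),
\begin{equation} \label{eq:member}
h \in \fm\cT \iff a_i \circ \pi_n=0 \text{ for all } i.
\end{equation}

(a) Suppose that $h \in \cT\{n\}$ vanishes on $\Gamma_x(n)$; we may take $n$ large. Since $F$ contains infinitely many copies of $\bV$, there are functionals $\ell_1,\ldots,\ell_n$ on $\bV$ such that $\Delta(v)=\det(\ell_i(v_j))$ is a non-zero element of $\Sym(F)\{n\}$.

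Let $c=\pi_n(b)$ be densely represented. The point $c$ agrees with $x$ on $R\{n\}$. So each linearly independent tuple in $\rho_n^{-1}(c)$ has the form $(ge_1,\ldots,ge_n)$ with $g \in \Gamma_x(n)$. Thus $h\Delta$ vanishes on all of $\rho_n^{-1}(c)$, which gives $\Delta\sum_i a_i(c)m_i=0$. Hence $a_i(c)=0$ for all $i$. This holds for a dense set of $b$, so $h \in \fm\cT$ by \eqref{eq:member}.

(b) Let $C$ be a connected component of $G$. Choose a polynomial $\phi$ on $\End(E)$ that vanishes on the images of the other components, but not on the image of $C$. Put $a=\phi \circ \tau \in A\{n\}$, and choose $b_0 \in B_n(\bar k)$ with $a(\pi_n(b_0)) \ne 0$. By Lemma~\ref{lem:geom}(c) over $\bar k$, there is a $\bar k$-point $v_0$ with $\rho_n(v_0)=\pi_n(b_0)$ at which some maximal minor $J \in \cT\{n\}$ of the Jacobian of $\rho_n$ is non-zero.

By \eqref{eq:member}, elements of $\fm\cT \cap \cT\{n\}$ vanish at $v_0$. So $aJ \notin \fm\cT$. By density, $aJ$ is non-zero at some $g \in \Gamma_x(n')$, where $n'$ is as in Proposition~\ref{prop:fiber}(c). Then $\rho_n(ge_1,\ldots,ge_n)=\pi_n(b)$ for some $b \in B_n(k)$. The point $b$ lies over $C$ since $a(g) \ne 0$, and $\pi_n(b)$ is smoothly represented since $J(g) \ne 0$.
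\end{proof}

\section{The main theorems} \label{s:main}

In this section, we prove Theorems~\ref{thm:main}, \ref{thm:sharp}, and~\ref{thm:extension}. We use Theorem~\ref{thm:criterion} throughout.

\subsection{The equivalence}

\begin{theorem} \label{thm:real}
Let $k$ be $\bR$ or a number field. The following are equivalent:
\begin{enumerate}
\item $\Psi_x$ is an equivalence.
\item For all large $n$, every connected component of $B_n$ contains a $k$-point $b$ such that $\pi_n(b)$ is smoothly represented by $\rho_n$.
\item $G(k)$ is Zariski dense in $G$, and (a) holds over each real completion of $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:test}(b) shows that (a) implies (b).

Let $k=\bR$. The points $b \in B_n(\bR)$ with $\pi_n(b)$ smoothly represented form an open set in the real topology. If (b) holds, this set meets every component of the smooth variety $B_n$, and so is Zariski dense. Theorem~\ref{thm:forms}(b) and Proposition~\ref{prop:test}(a) then give (a). Since (b) also implies that $G(k)$ is dense, the theorem holds for $\bR$.

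Let $k$ be a number field. The formation of $B_n$ and $\pi_n$ commutes with field extension. If (b) holds, then the components of $B_n$ are geometrically connected, and so (b) holds over each real completion. This gives (c).

Finally, assume (c). Each component of $B_n$ is isomorphic to the product of an affine space and the identity component of $G$. By the real approximation theorem \cite[Theorem~7.7]{PR}, its $k$-points are dense in the product of its points over the real completions. Combining this with (b) over those completions, we find a Zariski dense set of $b \in B_n(k)$ such that $\pi_n(b)$ is smoothly represented at every real place. Theorem~\ref{thm:forms}(c) and Proposition~\ref{prop:test}(a) now give (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement follows from Proposition~\ref{prop:test}(b), and part (b) from Theorem~\ref{thm:real}. In parts (a) and (c), every element of $E\{n\}^*$ is densely represented by $\rho_n$, by Theorems~\ref{thm:forms} and~\ref{thm:odd}. Since $B_n(k)$ is Zariski dense in $B_n$, Proposition~\ref{prop:test}(a) applies.
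\end{proof}

\subsection{The finite extension}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let $G'$ be the Zariski closure of $G(k)$, which contains the identity component of $G$. Let $A' \subset A$ be the $\GL$-subalgebra of elements that are killed by $\partial$ and fixed by $G'$. By exactness, $A'_x \subset A_x$ is defined by the same conditions.

Regard $A_x$ as a ring of functions of $(z,\sigma)$, using Proposition~\ref{prop:fiber}(a). The automorphisms $\exp(\partial_z)$ form a group normalized by $G$. So an element of $A_x$ lies in $A'_x$ if and only if it depends only on the coset $\sigma G'$. By Proposition~\ref{prop:fiber}(b), $A_x$ contains the matrix entries of $\bar\sigma$. Their determinant is a unit of $A_x$, since by Lemma~\ref{lem:trans} it vanishes at no point. Thus $A_x$ contains $k[\bar G]$, and so $A'_x=k[G/G']$.

It follows that $K'=K \otimes_R A'$ is a domain of dimension $[G:G']$ over $K$, and so a field. Choose a finitely $\GL$-generated algebra $R \subset R' \subset A'$ with $K \otimes_R R'=K'$, and put $x'=y|_{R'}$. Then $(A,y)$ is a minimal cover of $(\Spec R',x')$. Its group contains $G'$ and fixes $R'_x=k[G/G']$ pointwise, and so equals $G'$. By Theorem~\ref{thm:main}, $\Mod_{K'}$ is tensor equivalent to $\Rep^{\pol}(\Gamma_{x'})$.

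It remains to compare the stabilizers. Clearly $\Gamma_{x'}(n) \subset \Gamma_x(n)$. Every point of $\pi_n(B_n(k))$ agrees with $y$ on $R'\{n\}$, so Proposition~\ref{prop:fiber}(c) gives $\Gamma_x(n') \subset \Gamma_{x'}(n)$. The two systems are thus cofinal in each other, and have the same polynomial representations.
\end{proof}

\subsection{Counterexamples}

We now show that our hypotheses are needed.

\begin{lemma} \label{lem:fail}
Let $x$ be a $\GL$-generic $k$-point of $\bA^{\ulambda}=\Spec(\Sym(E))$, and let $h=\hat x(w)$ with $w \in E\{m\}$ non-zero. Suppose that $h(e_1,\ldots,e_m)=0$, and that the differential of $h$ vanishes at every zero of $h$ in $\bV^m$. Then $\Psi_x$ is not an equivalence.
\end{lemma}

\begin{proof}
Here $A=R$ is a minimal cover, $B_n$ is a point, and its image under $\pi_n$ is $\rho_n(e_1,\ldots,e_n)$. For $n \ge m$, the form $h$ is a component of $\rho_n$, so this image is not smoothly represented. Now apply Proposition~\ref{prop:test}(b).
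\end{proof}

\begin{example} \label{ex:quartic}
A diagonal form with infinitely many non-zero coefficients is $\GL$-generic, since over $\bar k$ it pulls back to any form of the same degree in finitely many variables. Let $k \subset \bR$ and $x=\sum_i t_i^4$. Then the lemma applies to $h(u,v)=\sum_i u_i^2v_i^2$, since the differential of a non-negative function vanishes at its zeros.
\end{example}

\begin{lemma} \label{lem:even}
Suppose that $k \subset \bR$ and that $\ulambda$ is not odd. Then there is a $\GL$-generic $k$-point $x$ of $\bA^{\ulambda}$ such that $\Psi_x$ is not an equivalence.
\end{lemma}

\begin{proof}
Let $\mu$ be a partition in $\ulambda$ with $m$ parts, all even. Then $\bS_\mu(\bV)$ occurs in $\Sym(\Sym^2\bV)$, and its highest weight vector $w \in \bS_\mu(k^m)$ is a product of leading principal minors. So a quadratic form $q$ determines a functional $q_\mu$ on $\bS_\mu(\bV)$, and the form $\hat q_\mu(w)$ takes the value $1$ on every $q$-orthonormal $m$-tuple.

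Choose a $\GL$-generic $k$-point $y$ of $\bA^{\ulambda}$; one exists by \cite[\S 3]{BDES}. Let $q=\sum_i a_it_i^2$, with positive integers $a_i$. The $i$th coordinate of a real $q$-unit vector has absolute value at most $a_i^{-1/2}$. Only finitely many monomials of $\hat y(w)$ have $i$ as their largest index. So if the $a_i$ grow fast enough, then $|\hat y(w)|<1$ on all real $q$-orthonormal $m$-tuples.

Add $rq_\mu$ to the $\mu$-component of $y$, where $r$ is a positive integer. For all but finitely many $r$, the map $E \to \cT_+/\cT_+^2$ remains injective, and so $y$ remains $\GL$-generic. The form $\hat y(w)$ is now positive on orthonormal tuples. An upper triangular matrix with positive diagonal scales $w$ by a positive number. By Gram--Schmidt and continuity, $\hat y(w)$ is therefore non-negative on all real tuples.

Finally, let $x$ be the pull-back of $y$ along a surjection $\bV \to \bV$ with kernel $k^m$. This point is $\GL$-generic. The form $\hat x(w)$ is non-negative and vanishes at $(e_1,\ldots,e_m)$, so Lemma~\ref{lem:fail} applies.
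\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The three conditions are sufficient by Theorem~\ref{thm:main}; in (c), we use that number fields and local fields without real embeddings are Brauer fields. We now prove necessity.

(a) Suppose $k$ has an extension $k'$ of finite degree $m>1$. Let $\Spec(A) \cong (\bA^{(1)})^m$ be the space of $k$-linear maps $\ell \colon \bV \to k'$, and let $y$ be a surjective one. Let $R \subset A$ be generated by the coordinates of the products $\ell(u)\ell(v)$, for $u,v \in \bV$, and put $x=y|_R$. Over $\bar k$ we can write $\ell=(\ell_1,\ldots,\ell_m)$, and $R$ is generated by the products $\ell_i(u)\ell_i(v)$. So $A$ is integral over $R$, every $R$-linear derivation $A \to A \otimes Q$ vanishes, and $(A,y)$ is a minimal cover. We have $G(\bar k)=\{\pm1\}^m$, and the Galois group permutes the factors transitively. Thus $G(k)=\{\pm1\}$ is not dense, and $\Psi_x$ is not an equivalence.

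(b) Suppose $k$ is not weakly Brauer. Then there is a form $x=\sum_{i \ge 2}a_it_i^d$ whose only zeros in $\bV$ are the multiples of $e_1$. We must have $d \ge 2$ and $a_i \ne 0$ for all $i \ge 2$. So $x$ is $\GL$-generic in $\bA^{(d)}$, and Lemma~\ref{lem:fail} applies with $m=1$ and $h=x$.

(c) This is Lemma~\ref{lem:even}.
\end{proof}

\end{document}
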